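\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newproof{pf}{Proof}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\tp}{\mathop{\rm top}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\begin{frontmatter}
\title{The Rank of a Parabolic Quadric with an $m$-System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(2n,q)$ be the parabolic quadric of rank $n$ over a field of order $q=p^h$. An $m$-system of $Q(2n,q)$ is a set of $q^n+1$ pairwise opposite singular subspaces of projective dimension $m$. Examples with $n=2m+2$ exist for every $q$. We show that if $p\geqslant4m+5$, then an $m$-system can exist only when $n\leqslant3m+3$. It follows that $n<6(m+1)^{3/2}$ over every finite field. For odd $q$, a bound independent of the field was previously known only for $m=0$. The proof rests on a new congruence: if $p$ is odd and $p\geqslant2n-3$, then every weighted $\lambda$-ovoid of $Q(2n,q)$ has weight $\lambda$ modulo $p^{\lceil(n-1)h/2\rceil}$ on every hyperplane.
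\end{abstract}
\end{frontmatter}

\section{Introduction}\label{intro}

Shult and Thas~\cite{ST1} introduced $m$-systems of finite classical polar spaces as a common generalization of ovoids (the case $m=0$) and spreads. They are a source of strongly regular graphs, two-weight codes, maximal arcs and semipartial geometries; see \cite{ST1,HQ,L}. The basic problem is to decide which polar spaces have an $m$-system, and in particular whether the rank of such a space is bounded in terms of $m$ alone.

Hamilton and Mathon~\cite{HM} proved such a bound for the symplectic spaces, the elliptic quadrics and the Hermitian varieties $H(2n,q^2)$. This includes the parabolic quadric $Q(2n,q)$ with $q$ even, where it gives $n\leqslant2m+2$. Much less is known for $Q(2n,q)$ with $q=p^h$ odd. Gunawardena and Moorhouse~\cite{GM} showed that an ovoid forces $n\leqslant3$, by attaching a regular two-graph to it. For $m\geqslant1$, the general bounds that we know of come from the $p$-rank method of Blokhuis and Moorhouse~\cite{BM}, as extended by Shult and Thas~\cite{ST2} and sharpened by Sin~\cite{Sin}. These exclude $m$-systems when $n$ is large in terms of both $m$ and $p$, but for fixed $n$ and $m$ they give nothing once $p$ is large.

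In this paper we remove the dependence on the field. We prove that an $m$-system of $Q(2n,q)$ forces $n\leqslant3m+3$ whenever $p\geqslant4m+5$. For $m=0$ this is the bound of~\cite{GM}. It is within a factor $\frac32$ of best possible for every $m$, since examples exist with $n=2m+2$. The finitely many smaller primes are handled by the $p$-rank method, and we obtain $n<6(m+1)^{3/2}$ for all $q$.

The main step is a divisibility theorem. Ball~\cite{B} and Ball, Govaerts and Storme~\cite{BGS} proved `1 mod $p$' theorems for the intersections of ovoids of $Q(4,q)$ and $Q(6,q)$ with hyperplanes; see also~\cite{BKLP}. We show that for odd $p\geqslant2n-3$, every $\lambda$-ovoid of $Q(2n,q)$ meets every hyperplane in $\lambda$ points modulo $p^{\lceil(n-1)h/2\rceil}$. Our application depends on the growth of this modulus with both $n$ and $h$.

Sections \ref{gauss} and~\ref{poly} collect the facts we need about Gauss sums and polynomial functions. In Section~\ref{cone} we bound the $p$-adic valuation of the Fourier transform of certain functions supported on a quadric, and in Section~\ref{ovoids} we deduce the divisibility theorem. The bounds for $m$-systems are proved in Sections \ref{large} and~\ref{uniform}. We do not determine the exact largest rank; the cases left over are described in Section~\ref{remaining}.

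\section{Gauss sums}\label{gauss}

Until Theorem~\ref{theorem7.2}, $q=p^h$ is a power of an odd prime $p$. Let $\zeta$ and $\xi$ be primitive roots of unity of orders $p$ and $q-1$ over the $p$-adic field. The ring $\OO=\Z_p[\xi,\zeta]$ is a discrete valuation ring with uniformizer $\pi=\zeta-1$ and residue field $\Fq$, and $\pi^{p-1}\equiv-p$ mod~$\pi^p$. Its subring $\Z_p[\xi]$ has uniformizer~$p$. Let $\tau:\Fq\to\Z_p[\xi]$ be the Teichm\"uller lift, so that $\tau$ is multiplicative, $\tau(t)^q=\tau(t)$, and $\tau(t)$ reduces to~$t$. We put $\psi(t)=\zeta^{\Tr t}$, where $\Tr$ is the absolute trace, and we use the convention $0^0=1$.

The following expansion is the one used by Ax~\cite{Ax}. For $0\leqslant a\leqslant q-1$, write $a_0,\ldots,a_{h-1}$ for the base $p$ digits of $a$, and $s(a)$ for their sum.

\begin{proposition}\label{prop2.1}
There are constants $c_a\in\OO$ such that $\psi(t)=\sum_{a=0}^{q-1}c_a\tau(t)^a$ for all $t\in\Fq$, and
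\[c_a\equiv\frac{\pi^{s(a)}}{a_0!\,a_1!\cdots a_{h-1}!}\mod\pi^{s(a)+1}.\]
\end{proposition}

\begin{pf}
Orthogonality of characters gives $c_0=1$, $c_{q-1}=-q/(q-1)$, and
\[(q-1)c_a=\sum_{t\neq0}\psi(t)\tau(t)^{-a}\qquad(0<a<q-1).\]
Stickelberger's congruence \cite[Chapter~11]{BEW} states that this Gauss sum is congruent to $-\pi^{s(a)}/\prod_ia_i!$ modulo $\pi^{s(a)+1}$. The case $a=q-1$ follows from $\pi^{p-1}\equiv-p$ mod $\pi^p$ and $(p-1)!\equiv-1$ mod~$p$.\qed
\end{pf}

\section{Polynomial functions and Laplacians}\label{poly}

Let $n\geqslant2$ and $N=2n+1$. On $V=\Fq^N$ consider the quadratic form and its dual,
\[Q(x)=x_0^2+\sum_{j=1}^nx_jx_{n+j},\qquad Q^*(x)=\tfrac14x_0^2+\sum_{j=1}^nx_jx_{n+j}.\]
The associated bilinear form is
\[B(x,v)=Q(x+v)-Q(x)-Q(v)=\sum_{j=0}^{2n}\ell_j(x)v_j,\]
where $\ell(x)=(2x_0,x_{n+1},\ldots,x_{2n},x_1,\ldots,x_n)$. Note that $Q^*(\ell(x))=Q(x)$. The {\em Laplacian\/} on $\Fq[X_0,\ldots,X_{2n}]$ is $\Delta=Q^*(\partial_0,\ldots,\partial_{2n})$, where $\partial_j=\partial/\partial X_j$.

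\begin{proposition}\label{prop3.1}
Let $F\in\Fq[X_0,\ldots,X_{2n}]$ be homogeneous of degree $d$.
\begin{itemize}
\item[(i)] For all $b\geqslant0$ we have $\Delta(Q^{b+1}F)=(b+1)\bigl(b+d+\frac N2\bigr)Q^bF+Q^{b+1}\Delta F$.
\item[(ii)] If $d>(N-2)(p-1)$, then $F$ lies in the ideal $(Q,X_0^p,\ldots,X_{2n}^p)$.
\end{itemize}
\end{proposition}

\begin{pf}
For $b=0$, the classical identity (i) follows from the product rule and Euler's formula. The general case follows by induction.

For (ii), let $T=\Fq[X_0,\ldots,X_{2n}]/(X_0^p,\ldots,X_{2n}^p)$. Multiplication is a perfect pairing between the graded pieces $T_d$ and $T_{N(p-1)-d}$. So it suffices to show that multiplication by $Q$ is injective on $T_r$ for $r<2p-2$.

Suppose that $QG=0$ with $0\neq G\in T_r$. Put $s=X_1X_{n+1}$ and $t=X_2X_{n+2}$. Expand $G$ in the variables other than these four, and let $G_0\neq0$ be the coefficient of a monomial of least degree. Then $(s+t)G_0=0$. Multiplication by $s+t$ preserves the differences $\deg_{X_1}-\deg_{X_{n+1}}$ and $\deg_{X_2}-\deg_{X_{n+2}}$. Passing to a component on which both differences are constant, and using symmetry, we may assume that $G_0=X_1^aX_2^b\,g(s,t)$ with $a\leqslant b<p$ and $g$ homogeneous. In the polynomial ring $\Fq[s,t]$ we then have $(s+t)g\in(s^{p-a},t^{p-b})$. But $a+b+2\deg g<2p-2$ gives $\deg g+1<p-a$. Hence $t^{p-b}$ divides $(s+t)g$, and so divides~$g$. Thus $G_0=0$, a contradiction.\qed
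\end{pf}

To represent functions on $V$ we use one set of variables for each power of the Frobenius map. Let
\[\PP=\Fq[X_{ij}:i\in\Z/h\Z,\ 0\leqslant j\leqslant2n],\]
graded by total degree, with $\deg0=-\infty$. We evaluate $F\in\PP$ at $v\in V$ by substituting $v_j^{p^i}$ for $X_{ij}$. A polynomial is {\em reduced\/} if all its exponents are less than $p$. Every function $V\to\Fq$ is represented by a unique reduced polynomial, obtained from any representative by repeatedly replacing $X_{ij}^p$ by $X_{i+1,j}$.

Let $Q_i$ and $\Delta_i$ denote $Q$ and $\Delta$ in the variables $X_{i0},\ldots,X_{i,2n}$. For a tuple $e=(e_0,\ldots,e_{h-1})$ of nonnegative integers put $\Delta^e=\prod_i\Delta_i^{e_i}$ and $|e|=\sum_ie_i$. For $F,G\in\PP$ define
\[\langle F,G\rangle=\sum_{v\in V}F(v)G(v)\in\Fq,\]
and let $\tp F$ be the coefficient of $\prod_{i,j}X_{ij}^{p-1}$ in $F$.

\begin{proposition}\label{prop3.2}
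\begin{itemize}
\item[(i)] For all $F,G\in\PP$ we have $\tp(F\cdot\Delta^eG)=\tp(\Delta^eF\cdot G)$.
\item[(ii)] There is a differential operator $D$ with constant coefficients such that $\langle F,G\rangle=\tp(DF\cdot G)$ for all reduced $F,G\in\PP$.
\end{itemize}
\end{proposition}

\begin{pf}
The functional $\tp$ vanishes on every partial derivative, which gives (i). For (ii), take
\[D=\prod_{j=0}^{2n}(-1-D_j),\qquad D_j=(-1)^h\prod_i\Bigl(\frac{\partial}{\partial X_{ij}}\Bigr)^{p-1}.\]
For monomials $F,G$ both sides factor over the coordinates $j$, so we may consider a single coordinate. Let $F$ and $G$ represent $t^a$ and $t^b$, with $0\leqslant a,b\leqslant q-1$. Then $\sum_tt^{a+b}$ is $-1$ if $a+b\in\{q-1,2q-2\}$, and is $0$ otherwise. On the other side, $\tp(FG)$ is the indicator of $a+b=q-1$, and $\tp(D_jF\cdot G)$ is the indicator of $a=b=q-1$.\qed
\end{pf}

\section{Functions on the singular cone}\label{cone}

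Throughout this section, $f:V\to\Z$ is a function such that $f(x)=0$ whenever $Q(x)\neq0$, and $f(cx)=f(x)$ for all $c\in\Fq^\times$. Its Fourier transform
\[\widehat f(v)=\sum_{x\in V}f(x)\psi(B(x,v))\]
is integer-valued and also invariant under scalars. Let $\nu\geqslant0$ be an integer such that $p^\nu$ divides every value of $\widehat f$, and let $Z\in\PP$ be the reduced polynomial representing the function $p^{-\nu}\widehat f$ mod~$p$.

We first show that each application of a Laplacian lowers the bound on the degree of $Z$ by $p+1$, rather than by $2$.

\begin{lemma}\label{lemma4.1}
For every $e$ we have $\deg\Delta^eZ\leqslant(\nu-|e|)(p-1)-2|e|$.
\end{lemma}

\begin{pf}
For a monomial $X^\alpha=\prod X_{ij}^{\alpha_{ij}}$ of degree $|\alpha|$ and a vector $y\in V$, put
\[\tau(y)^\alpha=\prod_{i,j}\tau(y_j)^{p^i\alpha_{ij}},\qquad\mu_\alpha=\sum_{x\in V}f(x)\tau(\ell(x))^\alpha.\]
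Applying Proposition~\ref{prop2.1} to each factor of $\psi(B(x,v))=\prod_j\psi(\ell_j(x)v_j)$ gives
\[\widehat f(v)=\sum_{\alpha\ \rm reduced}c_\alpha\mu_\alpha\tau(v)^\alpha,\qquad c_\alpha\equiv\frac{\pi^{|\alpha|}}{\prod_{i,j}\alpha_{ij}!}\mod\pi^{|\alpha|+1}.\]
The square matrix $(\tau(v)^\alpha)$, indexed by vectors and reduced monomials, is invertible modulo $\pi$ and hence over $\OO$. So $p^{-\nu}c_\alpha\mu_\alpha$ lies in $\OO$, and it reduces to the coefficient of $X^\alpha$ in $Z$. In other words,
\begin{equation}\label{moment}
p^{-\nu}\pi^{|\alpha|}\mu_\alpha\ \mbox{ lies in $\OO$ and reduces to }\ (\partial^\alpha Z)(0).
\end{equation}
This also holds if $\alpha$ is not reduced. For then $\partial^\alpha Z=0$, while $\mu_\alpha=\mu_{\alpha'}$ for some reduced $\alpha'$ with $|\alpha'|<|\alpha|$, so that the left side is divisible by $\pi$.

Now let $\beta$ be reduced, and consider the homogeneous polynomial
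\[G=X^\beta\prod_iQ^*(X_{i0},\ldots,X_{i,2n})^{e_i}\]
with coefficients in $\Z_p$. Write $G[x]$ for its value at $X_{ij}=\tau(\ell_j(x))^{p^i}$. By (\ref{moment}) and linearity, $(\partial^\beta\Delta^eZ)(0)$ is the reduction of
\[p^{-\nu}\pi^{|\beta|+2|e|}\sum_{x\in V}f(x)G[x].\]
If $f(x)\neq0$, then the value of the $i$th factor $Q^*$ lies in $\Z_p[\xi]$ and reduces to $Q(x)^{p^i}=0$, so it is divisible by $p$. The sum is therefore divisible by $p^{|e|}$. Hence the coefficient of $X^\beta$ in the reduced polynomial $\Delta^eZ$ vanishes whenever $|\beta|+2|e|>(\nu-|e|)(p-1)$.\qed
\end{pf}

We need this in a dual form, in which the test polynomial is not required to be reduced.

\begin{lemma}\label{lemma4.2}
Let $R\in\PP$ be homogeneous. If $\deg R-2|e|<(Nh-\nu+|e|)(p-1)$, then $\langle Z,\Delta^eR\rangle=0$.
\end{lemma}

\begin{pf}
We use induction on $\deg R$, for all $e$ simultaneously, and we may assume that $R$ is a monomial. If $R$ is reduced, then Proposition~\ref{prop3.2} gives
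\[\langle Z,\Delta^eR\rangle=\tp(D\Delta^eZ\cdot R).\]
By Lemma~\ref{lemma4.1} the product on the right has degree less than $Nh(p-1)$, so the result is zero.

Otherwise write $R=X_{ij}^pR_1$. Then $\Delta^eR=X_{ij}^p\Delta^eR_1$ represents the same function as
\[X_{i+1,j}\Delta^eR_1=\Delta^e(X_{i+1,j}R_1)-e_{i+1}\Delta^{e'}(\partial R_1).\]
Here $\partial=[\Delta_{i+1},X_{i+1,j}]$ is a constant multiple of a partial derivative, and $e'$ is obtained from $e$ by lowering $e_{i+1}$ by one. (The last term is absent if $e_{i+1}=0$.) For each of the two terms on the right, the left side of the inequality in the hypothesis has dropped by $p-1$, and the right side has dropped by at most $p-1$. Both $X_{i+1,j}R_1$ and $\partial R_1$ have smaller degree than $R$, so the induction hypothesis applies.\qed
\end{pf}

\begin{theorem}\label{theorem4.3}
Let $p\geqslant2n-3$. Suppose that $Z\neq0$, and that $Z(v)=0$ unless $Q(v)$ is a nonsquare. Then $2\nu\geqslant(n+1)h$.
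\end{theorem}

\begin{pf}
For $0\leqslant a\leqslant q-2$ with digits $a_i$, put $Q^{[a]}=\prod_iQ_i^{a_i}$. This represents the function $Q(v)^a$. Since $Q$ does not vanish on the support of $Z$, exponents of $Q(v)$ may be read modulo $q-1$ there.

Choose a monomial $R$ of least degree such that $\langle Z,Q^{[a]}R\rangle\neq0$ for some $a$. Such a monomial exists because $Z\neq0$. Let $J$ be the ideal of $\PP$ generated by all $Q_i$ and all $X_{ij}^p$. A factor $Q_i$ can be absorbed into the power of $Q(v)$, and a factor $X_{ij}^p$ can be replaced by $X_{i+1,j}$. So minimality gives
\begin{equation}\label{minimal}
\langle Z,Q^{[b]}F\rangle=0\quad\mbox{for all $b$ and all homogeneous $F\in J$ of degree $\deg R$.}
\end{equation}
In particular $R\notin J$. Let $d_i$ be the degree of $R$ in the $i$th set of variables. By Proposition~\ref{prop3.1}(ii), we have $d_i\leqslant(N-2)(p-1)$.

Define
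\[u_i=\frac1{q-1}\sum_{r=0}^{h-1}(2a_{i+r}+d_{i+r})p^r,\qquad\mbox{so that}\qquad pu_{i+1}-u_i=2a_i+d_i,\]
with subscripts modulo $h$. (These are the `types' familiar from $p$-rank formulas; see~\cite{Sin}.) Replacing $v$ by $cv$ multiplies the function $Q^{[a]}R$ by $c^{(q-1)u_0}$ and leaves $Z$ unchanged. Since $\langle Z,Q^{[a]}R\rangle\neq0$, the number $u_0$ is an integer, and hence so is every $u_i$. Not all digits of $a$ equal $p-1$, so $u_i\leqslant N-1$. Also $\deg(Q^{[a]}R)=(p-1)\sum_iu_i$.

Let $e_i$ be the least nonnegative integer such that
\[(a_i+e_i+1)(2a_i+2e_i+2d_i+N)\equiv0\mod p.\]
Since $2a_i\equiv-u_i-d_i$ mod $p$, we have
\begin{equation}\label{roots}
2e_i\equiv u_i+d_i-2\qquad\mbox{or}\qquad2e_i\equiv u_i-d_i-N\mod p.
\end{equation}
Repeated use of Proposition~\ref{prop3.1}(i) gives
\[\Delta^e\Bigl(R\prod_iQ_i^{a_i+e_i}\Bigr)=Q^{[a]}(\gamma R+F),\qquad\gamma=\prod_i\prod_{b=a_i}^{a_i+e_i-1}(b+1)\bigl(b+d_i+\tfrac N2\bigr),\]
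where $F$ is zero or homogeneous of degree $\deg R$, and lies in the ideal generated by the $Q_i$. By the choice of the $e_i$ we have $\gamma\neq0$. So by (\ref{minimal}), the left side has nonzero pairing with $Z$. Lemma~\ref{lemma4.2} now gives $\sum_iu_i\geqslant Nh-\nu+|e|$, that is,
\begin{equation}\label{first}
\nu\geqslant\sum_i(N-u_i+e_i).
\end{equation}

Let $a'\equiv a+\frac{q-1}2$ mod $q-1$, with $0\leqslant a'\leqslant q-2$. On the support of $Z$ we have $Q(v)^{(q-1)/2}=-1$, so $\langle Z,Q^{[a']}R\rangle=-\langle Z,Q^{[a]}R\rangle\neq0$. The argument above therefore applies to $a'$ with the same $R$. It yields integers $u_i'\leqslant N-1$ and $e_i'\geqslant0$ which satisfy (\ref{roots}) and (\ref{first}) with the same $d_i$.

The integers $\sum_ra_{i+r}p^r$ and $\sum_ra'_{i+r}p^r$ lie in $[0,q-2]$ and are congruent to $p^{-i}a$ and $p^{-i}a'$ modulo $q-1$. As $p$ is odd, they differ by $\frac{q-1}2$. Thus $|u_i-u_i'|=1$. Fix $i$, and write $\{u_i,u_i'\}=\{u,u+1\}$. Then $u\leqslant2n-1$, so
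\[u-n-1\leqslant n-2\leqslant\tfrac{p-1}2.\]
If $e_i$ and $e_i'$ satisfy the same alternative in (\ref{roots}), then $2(e_i-e_i')\equiv\pm1$ mod $p$, and so $e_i+e_i'\geqslant\frac{p-1}2$. If they satisfy different alternatives, then $e_i+e_i'\equiv u-n-1$ mod~$p$. In both cases $e_i+e_i'\geqslant u-n-1$, whence
\[(N-u_i+e_i)+(N-u_i'+e_i')\geqslant(2N-2u-1)+(u-n-1)=3n-u\geqslant n+1.\]
Summing over $i$ and adding the two instances of (\ref{first}) gives $2\nu\geqslant(n+1)h$.\qed
\end{pf}

\section{Weighted ovoids of $Q(2n,q)$, $q$ odd}\label{ovoids}

From now on, dimensions are vector space dimensions, and $[k]=(q^k-1)/(q-1)$. The {\em points\/} of $Q(2n,q)$ are the $[n](q^n+1)$ singular $1$-subspaces of $V$, and its {\em generators\/} are the totally singular $n$-subspaces. Given an integer-valued function $w$ on the points and a subspace $U\leqslant V$, write $w(U)$ for the sum of $w$ over the points in $U$. We call $w$ a {\em weighted $\lambda$-ovoid\/} if $w(\Pi)=\lambda$ for every generator~$\Pi$. The following facts are standard (compare \cite{BKLP,BDS}), and we recall their short proofs.

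\begin{lemma}\label{lemma5.1}
Let $w$ be a weighted $\lambda$-ovoid of $Q(2n,q)$, where $n\geqslant2$.
\begin{itemize}
\item[(i)] Let $A$ be totally singular of dimension $a<n$. Then $w_A(S/A)=w(S)-w(A)$, where $S/A$ ranges over the singular $1$-subspaces of $A^\perp/A$, defines a weighted $(\lambda-w(A))$-ovoid of $Q(2(n-a),q)$.
\item[(ii)] $w(V)=\lambda(q^n+1)$.
\item[(iii)] $w(P^\perp)=\lambda(q^{n-1}+1)-q^{n-1}w(P)$ for every point $P$.
\item[(iv)] $w(v^\perp)=\lambda(q^{n-1}+1)$ if $Q(v)$ is a nonzero square.
\end{itemize}
\end{lemma}

\begin{pf}
The generators of $A^\perp/A$ are the quotients of the generators containing $A$, which gives~(i). Averaging $w(\Pi)$ over all generators gives~(ii), which holds also for $n=1$. Applying (ii) to $w_P$ gives~(iii). In (iv), the hyperplane $v^\perp$ meets the quadric in a hyperbolic quadric. This has $[n](q^{n-1}+1)$ points and its generators are generators of $Q(2n,q)$, so we may average over these.\qed
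\end{pf}

When $Q(v)$ is a nonsquare, the weight $w(v^\perp)$ is not determined by $\lambda$. It is however determined modulo a high power of $p$, as the case $c=1$ of the following theorem shows.

\begin{theorem}\label{theorem5.2}
Let $n\geqslant2$, and let $q=p^h$ be odd with $p\geqslant2n-3$. Let $w$ be a weighted $\lambda$-ovoid of $Q(2n,q)$, and let $U\leqslant V$ have dimension $c<\frac{n+1}2$. Then
\[w(U^\perp)\equiv\lambda\mod p^{\lceil(n+1)h/2\rceil-ch}.\]
\end{theorem}

\begin{pf}
Define $f(x)=w(\langle x\rangle)$ for singular $x\neq0$, $f(0)=(1-q)\lambda$, and $f(x)=0$ otherwise. For every $v\in V$, Lemma~\ref{lemma5.1}(ii) gives
\[\widehat f(v)=f(0)+q\,w(v^\perp)-w(V)=q\bigl(w(v^\perp)-\lambda(q^{n-1}+1)\bigr).\]
By parts (ii)--(iv) of that lemma, $\widehat f(v)$ is divisible by $q^n$ unless $Q(v)$ is a nonsquare.

We claim that $p^{\lceil(n+1)h/2\rceil}$ divides every value of $\widehat f$. If not, let $p^\nu$ be the largest power of $p$ dividing all the values, so that $\nu<\frac{(n+1)h}2\leqslant nh$. Then $p^{-\nu}\widehat f$ mod $p$ is a nonzero function which vanishes unless $Q(v)$ is a nonsquare. This contradicts Theorem~\ref{theorem4.3}. The result now follows from
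\[\sum_{v\in U}\widehat f(v)=q^c\sum_{x\in U^\perp}f(x)=q^c(q-1)\bigl(w(U^\perp)-\lambda\bigr).\]
\qed
\end{pf}

\section{The bound in large characteristic}\label{large}

Put $k=m+1$. An {\em $m$-system\/} of $Q(2n,q)$ is a set $\MM$ of $q^n+1$ totally singular $k$-subspaces such that $X^\perp\cap Y=0$ for all distinct $X,Y\in\MM$. Equivalently, no generator containing one member of $\MM$ meets another member. Let $w$ be the characteristic function of the set of points covered by $\MM$. The next lemma is due to Shult and Thas~\cite{ST1}.

\begin{lemma}\label{lemma6.1}
If $n\geqslant2$, then $w$ is a weighted $[k]$-ovoid.
\end{lemma}

\begin{pf}
The mean of $w(\Pi)$ over all generators is $[k]$. Let $P$ be a point of $X\in\MM$. Then $P^\perp$ contains $X$ and meets every other member in a $(k-1)$-subspace. So it contains $q[k-1](q^{n-1}+1)$ covered points other than $P$. Each of these lies on a fraction $1/(q^{n-1}+1)$ of the generators through $P$. Thus the mean of $w(\Pi)$ over the generators through $P$ is $1+q[k-1]=[k]$. Summing over the covered points $P$ gives $\sum_\Pi w(\Pi)^2=[k]\sum_\Pi w(\Pi)$, so $w(\Pi)$ has variance zero.\qed
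\end{pf}

To prove our main theorem, we project $\MM$ to a weighted ovoid which has no weight on a subspace of codimension~$2$.

\begin{theorem}\label{theorem6.2}
Let $q=p^h$ with $p\geqslant4m+5$. If $Q(2n,q)$ has an $m$-system, then $n\leqslant3m+3$.
\end{theorem}

\begin{pf}
Suppose that $\MM$ is an $m$-system and $n\geqslant3k+1$. Choose distinct $X,Y\in\MM$ and $0\neq y\in Y$. Then $X'=X\cap y^\perp$ has dimension $k-1$; choose $x\in X\setminus X'$. The subspace $(X+Y)^\perp$ is nondegenerate of Witt index $n-k$, so it contains a totally singular subspace $A_0$ of dimension $n-3k-1$. Put $A=X'\oplus A_0$. This is totally singular of dimension $n-2k-2$, and $A\cap X=X'$.

The only covered points in $X^\perp$ are those of $X$. Since $A\leqslant X^\perp$, we have $w(A)=[k-1]$. By Lemmas \ref{lemma6.1} and~\ref{lemma5.1}(i), $w_A$ is a weighted $q^{k-1}$-ovoid of $Q(2n',q)$, where $n'=2k+2$.

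The vectors $x,y$ lie in $A^\perp$ and $B(x,y)\neq0$, so their images span a $2$-subspace $U$ of $A^\perp/A$. A covered point orthogonal to $A$, $x$ and $y$ lies in $X^\perp\cap y^\perp$, and hence in $X\cap y^\perp=X'\leqslant A$. Therefore $w_A(U^\perp)=0$.

Since $p\geqslant4k+1=2n'-3$ and $2<\frac{n'+1}2$, Theorem~\ref{theorem5.2} applies to $w_A$ and $U$. It shows that $q^{k-1}$ is divisible by $p^{\lceil(2k+3)h/2\rceil-2h}$. But this exponent is at least $(k-\frac12)h>(k-1)h$, a contradiction.\qed
\end{pf}

\section{The bound for all $q$}\label{uniform}

For the primes $p<4m+5$ we use the $p$-rank method of \cite{BM,ST2}. The following is a weak form of the bound of Sin~\cite{Sin}, which we prove directly in order to obtain an explicit constant.

\begin{proposition}\label{prop7.1}
If $q=p^h$ is odd and $Q(2n,q)$ has an $m$-system, then $n<3(m+1)\sqrt p$.
\end{proposition}

\begin{pf}
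A $k\times k$ matrix $M$ acts by linear substitution on the one-dimensional top degree part of $\Fq[t_1,\ldots,t_k]/(t_1^p,\ldots,t_k^p)$. It acts as the scalar $(\det M)^{p-1}$: this is clear for diagonal matrices, and diagonalizable matrices are dense over the algebraic closure.

Fix a basis of each member of the $m$-system $\MM$. For $X,Y\in\MM$ with bases $x_1,\ldots,x_k$ and $y_1,\ldots,y_k$, put $G_{XY}=\det[B(x_i,y_j)]^{p-1}$. Let $F_X=\prod_iB(x_i,\cdot)^{p-1}$, a form of degree $K=k(p-1)$ in $2n+1$ variables. By the preceding paragraph, $G_{XY}$ is the coefficient of $\prod_jt_j^{p-1}$ in $F_X(\sum_jt_jy_j)$. This depends linearly on $F_X$, so the matrix $G$ has rank at most $\binom{2n+K}K$.

The entrywise product of the $h$ Frobenius conjugates of $G$ has zeros on the diagonal and ones elsewhere, so its rank is at least $q^n$. Since rank is submultiplicative under entrywise products, we get $p^n\leqslant\binom{2n+K}K$.

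Put $\theta=\sqrt{2/p}$. The binomial theorem gives $\binom{2n+K}K\theta^{2n}(1-\theta)^K\leqslant1$, so $2^n(1-\theta)^K\leqslant1$ and
\[n\leqslant\frac{k(p-1)}{\ln2}\,\ln\frac1{1-\theta}.\]
For $p=3$ and $p=5$ the right side is less than $5k$ and $6k$ respectively. For $p\geqslant7$ we have $\theta<0.535$, so $\ln\frac1{1-\theta}<1.44\,\theta$, and the right side is less than $2.94\,k\sqrt p$.\qed
\end{pf}

\begin{theorem}\label{theorem7.2}
Let $q$ be any prime power. If $Q(2n,q)$ has an $m$-system, then $n<6(m+1)^{3/2}$.
\end{theorem}

\begin{pf}
If $q$ is even, then $Q(2n,q)$ is isomorphic as a polar space to the symplectic space $W(2n-1,q)$. Hamilton and Mathon~\cite{HM} proved that the latter has no $m$-system when $n>2m+2$. If $p\geqslant4m+5$, then $n\leqslant3(m+1)$ by Theorem~\ref{theorem6.2}. For the remaining odd primes we have $p<4(m+1)$, and Proposition~\ref{prop7.1} applies.\qed
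\end{pf}

\section{The remaining ranks}\label{remaining}

Take an elliptic quadratic form on ${\mathbb F}_{q^k}^4$ and compose it with the trace to $\Fq$. The $q^{2k}+1$ singular points of the original form become pairwise opposite totally singular $k$-subspaces of a nondegenerate $4k$-space over $\Fq$. Embedding this space as a hyperplane gives an $m$-system of $Q(2n,q)$ with $n=2m+2$, for every $m$ and~$q$; see~\cite{ST1}. So for $p\geqslant4m+5$, the largest rank of a parabolic quadric over $\Fq$ with an $m$-system lies between $2m+2$ and $3m+3$.

Our argument does not decide the ranks $2m+3\leqslant n\leqslant3m+3$. For $m=1$ these are the quadrics $Q(10,q)$ and $Q(12,q)$. Nor does it give a bound linear in $m$ that holds for all $p$ at once, because the exponents $e_i$ in the proof of Theorem~\ref{theorem4.3} are less than $p$. Any such bound must allow $n=2m+3$ when $m=0$, since $Q(6,q)$ has ovoids for suitable powers $q$ of~$3$~\cite{T}.

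\end{document}
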